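\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newcommand{\CPM}{\mathrm{CPM}}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\BMet}{\mathrm{BMet}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\UCPM}{\mathrm{UCPM}}
\newcommand{\UMet}{\mathrm{UMet}}
\newcommand{\UComp}{\mathrm{UComp}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\UDist}{\mathcal{UD}}
\newcommand{\Cpt}{\mathfrak{C}}
\newcommand{\Ball}{\mathrm{B}}
\newcommand{\Cantor}{\{0,1\}^{\mathbb{N}}}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Borelness implies separability: a short proof]
{A Short Proof That Borelness of Spaces of Metrics Implies Separability}
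\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a metrizable space $X$, consider the set $\Met(X)$ of compatible metrics
inside the space of continuous pseudometrics with the uniform topology.
Ishiki and Uda proved that if $X$ is not separable, then neither $\Met(X)$ nor
any of its components is Borel. Their proof builds metrics on a discrete space
and carries them to $X$ by an isometric extension operator. We give a direct,
elementary proof, in which one explicit formula shortens a given metric along a
bounded separated set. The same formula yields their results on complete
metrizability, on complete metrics, and on ultrametrics.
\end{abstract}

\maketitle

\section{Introduction}

For a metrizable space $X$, let $\CPM(X)$ be the space of continuous
pseudometrics on $X$ with the topology of uniform convergence. It contains the
set $\Met(X)$ of compatible metrics and the set $\BMet(X)$ of bounded compatible
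metrics. Two compatible metrics lie in the same \emph{component} when their
difference is bounded.

Koshino \cite{KoshinoBorel} showed that, for separable $X$, the space $\BMet(X)$
is completely metrizable exactly when $X$ is $\sigma$-compact. Ishiki
\cite[Conjecture~5.1]{IshikiExtensor} conjectured that $\Met(Z)$ is not
completely metrizable for the discrete space $Z$ with $\aleph_1$ points, and Uda
\cite{Uda} proved this. Ishiki and Uda \cite[Theorem~3.7]{IU} then showed that
for every nonseparable metrizable $X$, the set $\Met(X)$ and all its components
are non-Borel in $\CPM(X)$. Ishiki \cite{IshikiBorel} has further shown that
Borelness of $\Met(X)$ forces $\sigma$-compactness, quoting the Ishiki--Uda
theorem for the nonseparable case.

The proof in \cite{IU} has three stages. A family of metrics is built on a
disjoint union of $\aleph_1$ infinite stars. It is then amalgamated with a given
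metric on a net of $X$. Finally it is carried to $X$ by the isometric extensor
of \cite{IshikiExtensor}, whose construction uses Whitney--Dugundji
decompositions, Wasserstein spaces, and spaces of measurable maps. Reaching a
prescribed component also requires an estimate from inside that construction.

We prove the Ishiki--Uda theorem, components included, by working directly on
$X$ (Theorem~\ref{thm:main}). From \cite{Uda,IU} we keep the basic idea: take a
non-Borel set $S$ of $\aleph_1$ real numbers, use the numbers $|t-s|$ with
$s\in S$ as distances, and so obtain a continuous family $d_t$ that is
compatible exactly when $t\notin S$. Two observations replace the rest of their
argument. First, the ambient space consists of pseudometrics, so for $t\in S$ it
is enough to make two points collide. Second, the distances can be prescribed
\emph{below} a given metric $d$, on a \emph{bounded} separated set $A$. We may
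then treat them as shortcuts and measure shortest paths. The result lies between
$d-\diam A$ and $d$, so it is continuous and at finite distance from $d$, and it
depends on $t$ in a $1$-Lipschitz way.

The shortest-path formula \eqref{eq:shortcut} is classical. It is a special case
of the maximal pseudometric used for gluing \cite[Section~3.1]{BBI}, and as far
as we know its use for extending metrics goes back to Bing \cite{Bing}. We prove
the few properties of it that we need. The only results quoted for
Theorem~\ref{thm:main} are two textbook facts on the cardinalities of Borel sets
and of the Borel $\sigma$-algebra.

The other theorems of \cite{IU} follow from the same formula. We obtain the
characterization of complete metrizability (Corollary~\ref{cor:sigma}), the
result on complete metrics (Theorem~\ref{thm:complete}), and, with maxima in
place of sums, the results on ultrametrics (Theorems~\ref{thm:ultra}
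and~\ref{thm:ultracomplete}).

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:pre} contains the definitions and three short lemmas.
Section~\ref{sec:arch} opens with the proof of the main theorem and then treats
complete metrizability and complete metrics. Section~\ref{sec:nonarch} deals
with ultrametrics.

\medskip
\noindent\textbf{Conventions and notation.}
We work in ZFC, and $\mathfrak c=2^{\aleph_0}$. We put
$\mathbb N=\{0,1,2,\dots\}$ and $u\lor v=\max\{u,v\}$. In a metric space
$(X,d)$, the closed ball with center $z$ and radius $q$ is $\Ball(z,q;d)$, and
$d(x,A)=\inf_{a\in A}d(x,a)$. A set is \emph{$r$-separated} if its distinct
points are at distance at least $r$.

\section{Preliminaries}\label{sec:pre}

After fixing the notation, we prepare a separated set, the shortcut formula, and
a non-Borel set of parameters.

\begin{definition}
For real functions $p,p'$ on $X^2$, put
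\[
\Dist_X(p,p')=\sup_{x,y\in X}|p(x,y)-p'(x,y)|\in[0,\infty].
\]
We give $\CPM(X)$ the metric $\min\{\Dist_X,1\}$. The \emph{component} of
$d\in\Met(X)$ is
\[
\Cpt(d)=\{p\in\Met(X)\mid \Dist_X(p,d)<\infty\}.
\]
The complete metrics in $\Met(X)$ form the set $\Comp(X)$.
\end{definition}

Components are clopen in $\Met(X)$, and $\BMet(X)$ is one of them. We shall use
the following test. Let $d\in\Met(X)$ and $p\in\CPM(X)$, and suppose that some
function $\lambda\colon X\to(0,\infty)$ satisfies
\begin{equation}\label{eq:test}
p(x,y)\ge\min\{d(x,y),\lambda(x)\}\qquad(x,y\in X).
\end{equation}
Then $p\in\Met(X)$. Indeed, $p$ separates points, $p(x,x_n)\to0$ implies
$d(x,x_n)\to0$, and the converse implication holds because $p$ is continuous.

\begin{lemma}\label{lem:separated}
Every nonseparable metric space $(X,d)$ contains a ball $B=\Ball(z,q;d)$, with
$q$ a value of $d$, such that for all sufficiently small $r>0$ every maximal
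$r$-separated subset of $B$ is uncountable.
\end{lemma}

\begin{proof}
Fix $z\in X$. The set $\{d(z,x)\mid x\in X\}$ has a countable cofinal subset
$Q$. The balls $\Ball(z,q;d)$ with $q\in Q$ cover $X$, so one of them, $B$, is
nonseparable. Each point of $B$ is at distance less than $r$ from any maximal
$r$-separated subset of $B$. If there were countable such subsets for a sequence
of values of $r$ tending to $0$, their union would be countable and dense in
$B$.
\end{proof}

\subsection{Shortcuts}

\begin{lemma}\label{lem:shortcut}
Let $A$ be a nonempty subset of a metric space $(X,d)$. For a pseudometric $e$
on $A$ with $e\le d$ on $A^2$, put
\begin{equation}\label{eq:shortcut}
\widehat e(x,y)=\min\Bigl\{d(x,y),\
\inf_{a,b\in A}\bigl(d(x,a)+e(a,b)+d(b,y)\bigr)\Bigr\}.
\end{equation}
This function has the following properties.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $\widehat e\in\CPM(X)$, and $\widehat e=e$ on $A^2$.
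\item\label{S2} $d-\diam(A,d)\le\widehat e\le d$.
\item\label{S3} $\Dist_X(\widehat e,\widehat f\,)\le\Dist_A(e,f)$ for any two
such pseudometrics $e$ and $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\widehat e$ is nonnegative, symmetric, and zero on the diagonal.
Write $\ell(x,y)$ for the infimum in \eqref{eq:shortcut}. By the triangle
inequality for $d$, the number $\ell(x,z)$ is at most $d(x,y)+\ell(y,z)$ and at
most $\ell(x,y)+d(y,z)$. It is also at most $\ell(x,y)+\ell(y,z)$, because
$e\le d$ gives
\[
e(a,b')\le e(a,b)+d(b,y)+d(y,a')+e(a',b')\qquad(a,b,a',b'\in A).
\]
Hence $\widehat e=\min\{d,\ell\}$ is a pseudometric. It is continuous since
$\widehat e\le d$. For $x,y\in A$, every term in \eqref{eq:shortcut} is at least
$e(x,y)$, again because $e\le d$, and $(a,b)=(x,y)$ gives equality. This proves
\ref{S1}.

Property \ref{S2} follows from $d(x,y)\le d(x,a)+\diam(A,d)+d(b,y)$. Replacing
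$e$ by $f$ changes each term in \eqref{eq:shortcut} by at most $\Dist_A(e,f)$,
which gives \ref{S3}.
\end{proof}

\subsection{Non-Borel parameter sets}

We use two standard facts. A Polish space has at most $\mathfrak c$ Borel
subsets, and each uncountable one has cardinality $\mathfrak c$ by the perfect
set theorem \cite[Theorem~13.6]{Kechris}. Their well-known consequence below is
also the starting point of \cite{IU}.

\begin{lemma}\label{lem:nonborel}
Every uncountable Polish space has a non-Borel subset of cardinality $\aleph_1$.
\end{lemma}

\begin{proof}
Take any subset $T$ of cardinality $\aleph_1$. If $T$ is not Borel, we are done.
Otherwise $T$ has $\mathfrak c$ points and $2^{\mathfrak c}>\mathfrak c$
subsets. One of these is non-Borel, and hence uncountable.
\end{proof}

\section{Archimedean Results}\label{sec:arch}

We first prove the main theorem, which contains \cite[Theorems~3.6 and~3.7]{IU}
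and the discrete cases that precede them there. Its proof does not depend on the
rest of the paper.

\subsection{Borelness and separability}

\begin{theorem}\label{thm:main}
If a metrizable space $X$ is not separable, then $\Met(X)$ and all its
components, including $\BMet(X)$, are non-Borel in $\CPM(X)$.
\end{theorem}

\begin{proof}
Fix any $d\in\Met(X)$. Lemma~\ref{lem:separated} gives $r>0$ and an uncountable
bounded $r$-separated set $A$ in $(X,d)$. Lemma~\ref{lem:nonborel} gives a
non-Borel set $S\subseteq[0,r]$ of cardinality $\aleph_1$. Partition $A$ into
blocks $A_s$ $(s\in S)$, each with at least two points. For $t\in[0,r]$ and
$a,b\in A$, put
\begin{equation}\label{eq:et}
e_t(a,b)=
\begin{cases}
0 & \text{if } a=b,\\
|t-s| & \text{if } a\ne b \text{ and } a,b\in A_s,\\
r & \text{if $a$ and $b$ lie in different blocks}.
\end{cases}
\end{equation}
Among three distinct points, either all three distances are equal, or two of
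them take the largest possible value $r$. So $e_t$ is a pseudometric, and even
satisfies the strong triangle inequality. Since $A$ is $r$-separated, $e_t\le d$
on $A^2$.

Let $d_t=\widehat{e_t}$. By Lemma~\ref{lem:shortcut}, we have $d_t\in\CPM(X)$
and
\[
\Dist_X(d_t,d)\le\diam(A,d)<\infty,\qquad \Dist_X(d_t,d_u)\le|t-u|.
\]

If $t\in S$, then $d_t(a,b)=0$ for two distinct points $a,b\in A_t$, so
$d_t\notin\Met(X)$.

If $t\notin S$, put
\begin{equation}\label{eq:lambda}
\lambda_t(x)=\inf_{s\in S}\bigl(d(x,A_s)+|t-s|\bigr).
\end{equation}
Each term is positive, and $d(x,A_s)<r/2$ holds for at most one $s$. Therefore
$\lambda_t(x)>0$. Now consider a sum $d(x,a)+e_t(a,b)+d(b,y)$, where $a\in A_s$.
If $b=a$, the sum is at least $d(x,y)$. If $b\ne a$, then $e_t(a,b)\ge|t-s|$, so
the sum is at least $\lambda_t(x)$. Thus
\begin{equation}\label{eq:lower}
d_t(x,y)\ge\min\{d(x,y),\lambda_t(x)\}\qquad(x,y\in X).
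\end{equation}
By the test \eqref{eq:test}, $d_t$ is a compatible metric, and so
$d_t\in\Cpt(d)$.

Under the continuous map $t\mapsto d_t$, both $\Met(X)$ and $\Cpt(d)$ therefore
have the non-Borel preimage $[0,r]\setminus S$. Hence neither is Borel.
\end{proof}

\subsection{Complete metrizability and
\texorpdfstring{$\sigma$}{sigma}-compactness}\label{subsec:sigma}

We next recover \cite[Corollary~3.9]{IU}. Apart from the use of
Theorem~\ref{thm:main}, the ideas here are Koshino's. The $G_\delta$ property
for $\sigma$-compact spaces comes from \cite[Proposition~3]{KoshinoTop}, and the
device of gluing two points of a completion comes from \cite{KoshinoBorel}.
Lemma~\ref{lem:shortcut} lets us do that gluing in any component without an
extension operator.

We need two more standard facts. A completely metrizable subspace of a
metrizable space is $G_\delta$, and a $G_\delta$ subspace of a completely
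metrizable space is completely metrizable \cite[Theorem~3.11]{Kechris}. A
separable metrizable space embeds in the Hilbert cube
\cite[Theorem~4.14]{Kechris}, and so has a totally bounded compatible metric.

\begin{corollary}\label{cor:sigma}
For every metrizable space $X$, the following are equivalent.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} The space $X$ is $\sigma$-compact.
\item\label{C2} The space $\Met(X)$ is completely metrizable.
\item\label{C3} All components of $\Met(X)$ are completely metrizable.
\item\label{C4} The space $\BMet(X)$ is completely metrizable.
\item\label{C5} At least one component of $\Met(X)$ is completely metrizable.
\end{enumerate}
\end{corollary}

\begin{proof}
Components are closed in $\Met(X)$ and $\BMet(X)$ is a component, so
\ref{C2}$\Rightarrow$\ref{C3}$\Rightarrow$\ref{C4}$\Rightarrow$\ref{C5}.

\medskip
\noindent\textbf{\ref{C1}$\Rightarrow$\ref{C2}:}
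Write $X=\bigcup_nK_n$ with $K_n$ compact, and fix $d\in\Met(X)$. For
$n,j\in\mathbb N$, let $G_{n,j}$ be the open set of all $p\in\CPM(X)$ that have
a positive lower bound on
\[
F_{n,j}=\{(x,y)\in K_n\times X\mid d(x,y)\ge2^{-j}\}.
\]
If $p$ lies in every $G_{n,j}$, then each $d$-ball contains a $p$-ball with the
same center, so $p\in\Met(X)$. Conversely, let $p\in\Met(X)$, and suppose that
$p(x_i,y_i)\to0$ with $(x_i,y_i)\in F_{n,j}$. Along a subsequence, $x_i$
converges to a point of $K_n$. Then $y_i$ converges to the same point, which
contradicts $d(x_i,y_i)\ge2^{-j}$. Hence $\Met(X)=\bigcap_{n,j}G_{n,j}$ is
$G_\delta$ in $\CPM(X)$. The latter space is complete, because a uniform limit
of continuous pseudometrics is a continuous pseudometric.

\medskip
\noindent\textbf{\ref{C5}$\Rightarrow$\ref{C1}:}
Let $\Cpt(d)$ be completely metrizable. It is then $G_\delta$ in $\CPM(X)$, so
$X$ is separable by Theorem~\ref{thm:main}. It suffices to show that each closed
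$d$-ball $B$ is $\sigma$-compact.

Take a totally bounded $k\in\Met(X)$, and let $\rho$ be the pseudometric
\eqref{eq:shortcut} for $A=B$ and $e=0$. The metric $m=k+\rho$ is continuous and
dominates $k$, so it is compatible. It lies in $\Cpt(d)$ by \ref{S2}, and it
equals $k$ on $B^2$. Hence the closure $K$ of $B$ in the completion $(Y,m)$ of
$(X,m)$ is compact. Also $K\cap X=B$, since $B$ is closed in $X$.

If $K=B$, we are done. Otherwise fix $v\in K\setminus B$, and for $t\in K$ put
\[
m_t(x,y)=\min\bigl\{m(x,y),\ m(x,\{v,t\})+m(y,\{v,t\})\bigr\}
\qquad(x,y\in X).
\]
This is the restriction to $X^2$ of \eqref{eq:shortcut} for the space $(Y,m)$
with $A=\{v,t\}$ and $e=0$. So $m_t\in\CPM(X)$ and $\Dist_X(m_t,m)<\infty$. The
formula also shows that $\Dist_X(m_t,m_u)\le2m(t,u)$.

If $t\in K\setminus B$, then $v,t\notin X$. The test \eqref{eq:test}, applied to
$m$ and $\lambda(x)=m(x,\{v,t\})$, gives $m_t\in\Cpt(d)$. If $t\in B$, choose
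$x_n\in B$ converging to $v$ in $Y$. Then $m_t(x_n,t)\to0$ although $x_n$ does
not converge to $t$, so $m_t\notin\Met(X)$. Thus $K\setminus B$ is the preimage
of $\Cpt(d)$ under the continuous map $t\mapsto m_t$, and is $G_\delta$ in $K$.
Its complement $B$ is $F_\sigma$ in $K$, and hence $\sigma$-compact.
\end{proof}

\subsection{Spaces of complete metrics}

The family in the proof of Theorem~\ref{thm:main} also preserves completeness.
This gives a common generalization of
\cite[Theorem~3.10 and Corollary~3.11]{IU}. For the whole set $\Comp(X)$, Ishiki
\cite{IshikiBorel} has shown by a different construction that nonseparability
can be weakened to noncompactness, and likewise for complete ultrametrics.

\begin{theorem}\label{thm:complete}
If $X$ is completely metrizable and not separable, then $\Comp(X)$ and its
intersection with each component of $\Met(X)$ are non-Borel in $\CPM(X)$.
\end{theorem}

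\begin{proof}
Fix $c\in\Comp(X)$. For any $p\in\Met(X)$, the metric $d=p+\min\{c,1\}$ is
complete and lies in $\Cpt(p)$. Build the family $d_t$ from this $d$ as in the
proof of Theorem~\ref{thm:main}. It suffices to show that $d_t$ is complete for
$t\notin S$, since both sets in question then have preimage $[0,r]\setminus S$.

Let $t\notin S$, and let $(x_n)$ be $d_t$-Cauchy. Suppose that
$\inf_n\lambda_t(x_n)=0$. As $\lambda_t$ is positive, we may pass to a
subsequence with $\lambda_t(x_n)\to0$. Then there are $s_n\in S$ and
$a_n\in A_{s_n}$ with $d(x_n,a_n)\to0$ and $s_n\to t$. Since $d_t\le d$, the
sequence $(a_n)$ is $d_t$-Cauchy. Points of different blocks are at
$d_t$-distance $r$, so $(s_n)$ is eventually constant. This gives $t\in S$, a
contradiction.

Hence $\inf_n\lambda_t(x_n)>0$. By \eqref{eq:lower}, the sequence $(x_n)$ is
$d$-Cauchy. It converges for $d$, and therefore for $d_t$.
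\end{proof}

\section{Non-Archimedean Results}\label{sec:nonarch}

We repeat the construction with maxima in place of sums. As in \cite{IU}, the
parameter now ranges over Cantor space. The one new point is that the infimum in
the shortcut formula must lie in the prescribed range, and we show that it is
attained.

Throughout this section, $R\subseteq[0,\infty)$ contains $0$ and arbitrarily
small positive numbers. We do not assume that $R$ is closed.

\begin{definition}
Let $\UCPM(X;R)$ be the set of $R$-valued members of $\CPM(X)$ that satisfy the
strong triangle inequality. Its intersections with $\Met(X)$ and $\Comp(X)$ are
$\UMet(X;R)$ and $\UComp(X;R)$. Put
\[
\UDist_X^R(p,p')=\inf\{\varepsilon\in R\mid
p\le p'\lor\varepsilon\ \text{and}\ p'\le p\lor\varepsilon\},
\]
where $\inf\emptyset=\infty$, and give $\UCPM(X;R)$ the metric
$\min\{\UDist_X^R,1\}$. The \emph{$R$-component} of $d\in\UMet(X;R)$ consists of
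all $p\in\UMet(X;R)$ with $\UDist_X^R(p,d)<\infty$.
\end{definition}

\subsection{Shortcuts for ultrametrics}

\begin{lemma}\label{lem:ushortcut}
Let $d\in\UMet(X;R)$, $z\in X$, $q\in R$, and $r>0$, and let $A$ be a maximal
$r$-separated subset of $B=\Ball(z,q;d)$. For an $R$-valued pseudo-ultrametric
$e$ on $A$ with $e\le d$ on $A^2$, put
\begin{equation}\label{eq:ushortcut}
\widetilde e(x,y)=\min\Bigl\{d(x,y),\
\inf_{a,b\in A}\bigl(d(x,a)\lor e(a,b)\lor d(b,y)\bigr)\Bigr\}.
\end{equation}
This function has the following properties.
\begin{enumerate}[label=\textup{(U\arabic*)}]
\item\label{U1} $\widetilde e\in\UCPM(X;R)$, and $\widetilde e=e$ on $A^2$.
\item\label{U2} $\widetilde e\le d\le\widetilde e\lor q$.
\item\label{U3} If $f$ is another such pseudo-ultrametric and
$e\le f\lor\varepsilon$, then $\widetilde e\le\widetilde f\lor\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
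The proof of \ref{S1}, with each $+$ replaced by $\lor$, shows that
$\widetilde e$ is a continuous pseudo-ultrametric equal to $e$ on $A^2$.

To see that it is $R$-valued, we first note that every $x\in X$ has a nearest
point $a_x$ in $A$. If $x\notin B$, then $d(x,a)=d(x,z)$ for all $a\in A$. If
$x\in B$, then some $a\in A$ has $d(x,a)<r$ by maximality, and only one does by
the strong triangle inequality. For every $a\in A$ we now have
$e(a_x,a)\le d(a_x,x)\lor d(x,a)=d(x,a)$. Hence, for all $a,b\in A$,
\[
d(x,a_x)\lor e(a_x,a_y)\lor d(a_y,y)\le d(x,a)\lor e(a,b)\lor d(b,y).
\]
The infimum in \eqref{eq:ushortcut} is thus attained at $(a_x,a_y)$ and lies in
$R$. This proves \ref{U1}.

Property \ref{U2} follows from $d(x,y)\le d(x,a)\lor q\lor d(b,y)$, and
\ref{U3} follows by comparing \eqref{eq:ushortcut} for $e$ and $f$ term by term.
\end{proof}

\subsection{Borelness and separability}

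The next theorem contains \cite[Theorems~4.3, 4.4, 4.6, and~4.7]{IU}.

\begin{theorem}\label{thm:ultra}
If an ultrametrizable space $X$ is not separable, then $\UMet(X;R)$ and all its
$R$-components are non-Borel in $\UCPM(X;R)$.
\end{theorem}

\begin{proof}
Choose $\eta_0>\eta_1>\cdots$ in $R$ with $\eta_n\to0$. The set $\UMet(X;R)$ is
nonempty: truncate any compatible ultrametric at $\eta_0$, and round each
positive value up to the nearest $\eta_n$.

Fix any $d\in\UMet(X;R)$. By Lemma~\ref{lem:separated}, there are $q\in R$, a
number $r=\eta_N$, and an uncountable maximal $r$-separated subset $A$ of a ball
$\Ball(z,q;d)$. For distinct $s,t\in\Cantor$, put $h(s,t)=\eta_{N+n}$, where $n$
is the first coordinate at which they differ, and put $h(t,t)=0$. This is a
compatible $R$-valued ultrametric on $\Cantor$ with $h\le r$.

Take a non-Borel set $S\subseteq\Cantor$ of cardinality $\aleph_1$, and
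partition $A$ into blocks $A_s$ $(s\in S)$ with at least two points each. For
$t\in\Cantor$, define $e_t$ by \eqref{eq:et} with $h(t,s)$ in place of $|t-s|$.
As before, $e_t$ is a pseudo-ultrametric with $e_t\le d$ on $A^2$. It is
$R$-valued, and $e_t\le e_u\lor h(t,u)$ for all $t,u$. By
Lemma~\ref{lem:ushortcut}, the function $d_t=\widetilde{e_t}$ lies in
$\UCPM(X;R)$, and
\[
\UDist_X^R(d_t,d)\le q,\qquad \UDist_X^R(d_t,d_u)\le h(t,u).
\]

If $t\in S$, then $d_t$ vanishes on $A_t^2$ and is not a metric. If $t\notin S$,
then
\[
\lambda_t(x)=\inf_{s\in S}\bigl(d(x,A_s)\lor h(t,s)\bigr)
\]
is positive, since all terms are positive and at most one is less than $r$. A
term $d(x,a)\lor e_t(a,b)\lor d(b,y)$ is at least $d(x,y)$ if $a=b$, and at
least $\lambda_t(x)$ if $a\ne b$. So \eqref{eq:lower} holds, and $d_t$ is
compatible.

Hence $\UMet(X;R)$ and the $R$-component of $d$ both have the non-Borel preimage
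$\Cantor\setminus S$ under the continuous map $t\mapsto d_t$.
\end{proof}

\subsection{Spaces of complete ultrametrics}

The last two statements contain
\cite[Corollary~4.8, Theorem~4.9, and Corollary~4.10]{IU}.

\begin{theorem}\label{thm:ultracomplete}
If $X$ is not separable and $\UComp(X;R)\ne\emptyset$, then $\UComp(X;R)$ and
its intersection with each $R$-component are non-Borel in $\UCPM(X;R)$.
\end{theorem}

\begin{proof}
Fix $c\in\UComp(X;R)$ and a positive $\varepsilon\in R$. For any
$p\in\UMet(X;R)$, the ultrametric $d=p\lor\min\{c,\varepsilon\}$ is complete and
lies in the $R$-component of $p$. Build $d_t$ from this $d$ as in the proof of
Theorem~\ref{thm:ultra}.

Let $t\notin S$, and let $(x_n)$ be $d_t$-Cauchy. If $\lambda_t(x_n)\to0$ along
a subsequence, then along it there are $s_n\to t$ in $S$ and $a_n\in A_{s_n}$
with $d(x_n,a_n)\to0$. As in the proof of Theorem~\ref{thm:complete}, the
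sequence $(a_n)$ is $d_t$-Cauchy, so $(s_n)$ is eventually constant and
$t\in S$, a contradiction. Thus $\inf_n\lambda_t(x_n)>0$. By \eqref{eq:lower},
$(x_n)$ is $d$-Cauchy and converges. So $d_t$ is complete, and both sets in
question have preimage $\Cantor\setminus S$.
\end{proof}

\begin{corollary}
An ultrametrizable space $X$ is separable whenever $\UMet(X;R)$ or
$\UComp(X;R)$ is nonempty and completely metrizable.
\end{corollary}

\begin{proof}
Such a set is $G_\delta$ in $\UCPM(X;R)$, by the fact recalled in
Subsection~\ref{subsec:sigma}. Apply Theorem~\ref{thm:ultra} or
Theorem~\ref{thm:ultracomplete}.
\end{proof}

\end{document}
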